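\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{discuss}[thm]{Discussion}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\ehk}{e_{\rm HK}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\frm}{{\mathfrak m}}
\newcommand{\frn}{{\mathfrak n}}
\newcommand{\frp}{{\mathfrak p}}
\newcommand{\fra}{{\mathfrak a}}

\begin{document}

\title[Hilbert-Kunz multiplicity in dimension three]
{An elementary proof of the Watanabe--Yoshida theorem
in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13D40, 13A35; Secondary 13H15}

\begin{abstract}
In this paper, we give a short proof of a theorem of Watanabe and
Yoshida: a non-regular unmixed local ring of dimension three and
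characteristic $p>0$ has Hilbert-Kunz multiplicity at least $4/3$,
and if the residue field is algebraically closed, then only the
ordinary double point attains this value.
\par
The inequality and the case of equality both come from the length of
one cokernel. Rings which are not Cohen--Macaulay are handled by
splitting off a free summand over a Noether normalization.
The proof uses no tight closure theory and no duality, and it is the
same in every characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(A,\frm,k)$ be a $d$-dimensional Noetherian local ring of prime
characteristic $p$, and let $q$ run over the powers of $p$.
Kunz \cite{Ku} discovered that $A$ is regular exactly when
$A/\frm^{[q]}$ has length $q^d$ for all $q$. Monsky \cite{Mo} showed
that this length, divided by $q^d$, always has a limit, the
{\it Hilbert-Kunz multiplicity} $\ehk(A)$.
Watanabe and Yoshida \cite{WY1} proved that an unmixed ring with
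$\ehk(A)=1$ is regular. Later they found the next possible value in
dimension three.

\vspace{2mm}\par\noindent
{\bf Theorem A (\cite[Theorem 3.1]{WY2}).}
Assume that $A$ is unmixed, non-regular and of dimension three.
Then $\ehk(A)\ge 4/3$. When $k=\overline{k}$ and $p\ne 2$, equality is
equivalent to each of the conditions
\[
 \widehat{A}\cong k[[X,Y,Z,W]]/(Q),\qquad
 \gr_{\frm}(A)\cong k[X,Y,Z,W]/(Q),
\]
where $Q=X^2+Y^2+Z^2+W^2$.

\vspace{2mm}\par
Two refinements have since been obtained.

\vspace{2mm}\par\noindent
{\bf Theorem B.} For $A$ as in Theorem A, the following hold.
\begin{enumerate}
 \item (Jeffries, Nakajima, Smirnov, Watanabe and Yoshida
  \cite[Section 3]{JNSWY}.) One has $\ehk(A)\ge 1+e(A)/6$, where
  $e(A)$ is the usual multiplicity.
 \item (Castillo-Rey \cite{CR}.) The description of equality is also
  valid for $p=2$, provided that $Q$ is replaced by $XY-ZW$.
\end{enumerate}

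\vspace{2mm}\par
The proof in \cite{WY2} starts from the tight closure $J^{*}$ of a
minimal reduction $J$ of $\frm$. A theorem of Goto and Nakamura
\cite{GN} bounds the number of generators of $\frm/J^{*}$. An estimate
by volumes of sections of a cube turns this into a bound for $\ehk(A)$,
which is evaluated in five ranges of $e(A)$. In the case of equality,
$A$ is shown to be F-rational, hence Cohen--Macaulay, hence a
hypersurface. A second estimate, based on Matlis duality, then excludes
the degenerate double points.

Aberbach and Enescu \cite{AE} improved the volume estimate, again
working with $J^{*}$. The proof of Theorem B(1) uses their estimate
and quotes Theorem A when $e(A)=2$. For complete intersections there is
another route, valid in all dimensions, through semicontinuity
\cite{ES} and the Han--Monsky representation ring \cite{CR}.

The purpose of this paper is to prove Theorem A from textbook facts
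alone. The statements are not new; what we offer is the proof.

\vspace{2mm}\par
The paper is arranged as follows. Section 1 lists the facts that we use.

In Section 2, we prove the key estimate (Theorem \ref{Key}) from two
lemmas. The first bounds $\ehk(L)$ from below in terms of the generators
of an ideal $L$ and their weights. The second replaces $\frm$ by an
ideal with at most $e(A)+d-1$ generators. Its proof is linear algebra
over a power series ring, and it takes the place of all the tight
closure theory mentioned above.

In Section 3, a single substitution in the key estimate gives the
inequality for all values of $e(A)$. The first lemma, used once more
with other weights, excludes the degenerate double points.
We obtain the following form of Theorem A, which includes Theorem B.

\vspace{2mm}\par\noindent
{\bf Theorem \ref{Main}.}
Assume that $A$ is unmixed of dimension three.
\begin{enumerate}
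 \item Unless $A$ is regular, $\ehk(A)\ge 1+e(A)/6\ge 4/3$.
 \item When $k=\overline{k}$, the conditions below are equivalent:
 \begin{enumerate}
  \item $\ehk(A)=4/3$;
  \item $\widehat{A}\cong k[[X,Y,Z,W]]/(XY-ZW)$;
  \item $\gr_{\frm}(A)\cong k[X,Y,Z,W]/(XY-ZW)$ as graded rings.
 \end{enumerate}
 If $p\ne2$, one may write $X^2+Y^2+Z^2+W^2$ in place of $XY-ZW$.
\end{enumerate}

\section{Preliminaries}

From now on, $(A,\frm,k)$ is a Noetherian local ring of characteristic
$p>0$ and dimension $d\ge1$, and $q$ is a power of $p$.
We write $l(M)$ for the length of a module $M$, and $I^{[q]}$ for the
ideal generated by the $q$th powers of the elements of an ideal $I$.
The ring $A$ is {\it unmixed} if $\dim\widehat{A}/\frp=d$ for all
$\frp\in\operatorname{Ass}\widehat{A}$.

\begin{defn}
For an $\frm$-primary ideal $L$, set
\[
 e(A)=\lim_{n\to\infty}\frac{d!\;l(A/\frm^n)}{n^d},\qquad
 \ehk(L)=\lim_{q\to\infty}\frac{l(A/L^{[q]})}{q^d},\qquad
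 \ehk(A)=\ehk(\frm).
\]
The second limit exists by \cite{Mo}.
\end{defn}

We need two classical results on the usual multiplicity.

\begin{fact}[Nagata {\cite[(40.6)]{Na}}]\label{Nagata}
If $A$ is unmixed and not regular, then $e(A)\ge2$.
\end{fact}

\begin{fact}[cf. {\cite[\S\S14, 28, 29]{Ma}}]\label{Noether}
If $A$ is complete and $k$ is infinite, then $A$ is a finite module of
rank $e(A)$ over a power series subring $R=k[[x_1,\ldots,x_d]]$.
Here $k$ is identified with a coefficient field, and $x_1,\ldots,x_d$
generate a minimal reduction of $\frm$.
\end{fact}

The next two facts are also standard, and we recall their proofs.

\begin{fact}\label{Base}
There is a complete local ring with residue field $\overline{k}$ which
has the same dimension, multiplicity and Hilbert-Kunz multiplicity
as $A$.
\end{fact}

\begin{proof}
Write $\widehat{A}=k[[\underline{T}]]/\fra$, and take
$A'=\overline{k}[[\underline{T}]]/\fra\,\overline{k}[[\underline{T}]]$.
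Its maximal ideal is $\frm A'$, and
$A'/IA'\cong(A/I)\otimes_k\overline{k}$ for every $\frm$-primary
ideal $I$. Apply this to $I=\frm^n$ and to $I=\frm^{[q]}$.
\end{proof}

\begin{fact}\label{Quadric}
Let $Q\in k[X,Y,Z,W]$ be a quadratic form, where $k=\overline{k}$.
After a linear change of variables, either $Q=XY-ZW$ or
$Q\in k[X,Y,Z]$.
\end{fact}

\begin{proof}
Move a non-trivial zero of $Q$ to $(0,0,0,1)$, so that
$Q=Q'(X,Y,Z)-\lambda(X,Y,Z)W$ with $\lambda$ linear.
If $\lambda=0$, we are done. Otherwise arrange that $\lambda=Z$, and
absorb the terms of $Q'$ divisible by $Z$ into $ZW$ by changing $W$.
Then $Q=Q''(X,Y)-ZW$, and $Q''$ is a product of two linear forms.
If they are independent, call them $X$ and $Y$. If not, $Q$ can be
written in three variables.
\end{proof}

\section{Estimate by the number of generators}

This section is devoted to the following key estimate.
Note that its first part does not require $A$ to be unmixed.

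\begin{thm}\label{Key}
Assume that $A$ is complete and $k=\overline{k}$, and put $e=e(A)$.
There is an integer $r\le e+d-1$ with the following properties.
\begin{enumerate}
 \item For every real number $s>1$,
 \begin{equation}\label{KeyEq}
   \ehk(A)\ge\frac{e}{d!}\left\{s^d-r(s-1)^d\right\}.
 \end{equation}
 \item If $A$ is unmixed and $r=e+d-1$, then $\frm$ is generated by
 $r$ elements.
\end{enumerate}
\end{thm}

We prepare two lemmas. For the filtration $F_n=L^n$, the first one is
due to Hanes \cite{Ha}; generators of different orders also appear in
\cite[Theorem 3.2]{AE}.

\begin{lemma}\label{Count}
Let $L=(a_1,\ldots,a_r)$ be $\frm$-primary, and let $t_1,\ldots,t_r$ be
positive integers. Let $\{F_n\}_{n\ge0}$ be ideals of finite colength
such that $a_iF_n\subseteq F_{n+t_i}$ for all $i$ and $n$, and
$l(A/F_n)/n^d$ converges to $\gamma$.
Then for every real number $s>\max_i t_i$,
\[
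 \ehk(L)\ge\gamma\Big\{s^d-\sum_{i=1}^r(s-t_i)^d\Big\}.
\]
\end{lemma}

\begin{proof}
Put $n=\lceil sq\rceil$. The cokernel of the map
\[
 \bigoplus_{i=1}^r A/F_{n-t_iq}
 \xrightarrow{\ (a_1^q,\ldots,a_r^q)\ } A/F_n
\]
is a quotient of $A/L^{[q]}$. Hence
$l(A/L^{[q]})\ge l(A/F_n)-\sum_i l(A/F_{n-t_iq})$.
Divide by $q^d$ and let $q\to\infty$.
\end{proof}

If $A$ is Cohen--Macaulay, then $\frm$ is generated by $e+d-1$ elements.
The second lemma provides a substitute for this in general.

\begin{lemma}\label{Few}
In the situation of Theorem $\ref{Key}$, there is an $\frm$-primary
ideal $L=(a_1,\ldots,a_r)$ with $r\le e+d-1$ and $\ehk(L)=\ehk(A)$,
such that $L=\frm$ if $A$ is unmixed and $r=e+d-1$.
\end{lemma}

\begin{proof}
Take $R=k[[x_1,\ldots,x_d]]$ as in Fact \ref{Noether}, with maximal
ideal $\frn$. Write $A=P\oplus N$ as an $R$-module, with $P$ free of
the largest possible rank $\rho$. Then $\rho\le e$. Every $R$-linear map
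$N\to R$ has image in $\frn$, since a surjection would split off one
more copy of $R$. Fix also a free $R$-submodule $G\subseteq A$ of rank
$e$. As $A/G$ is a finite torsion module, $cA\subseteq G$ for some
non-zero $c\in\frn$.

\begin{description}
 \item[Claim] $ca^q\in\frn^{[q]}A$ for all $a\in N$ and all $q$.
\end{description}

Since $k$ is perfect, the $q$th powers in $R$ form the subring
$k[[x_1^q,\ldots,x_d^q]]$. Over this subring $R$ is finite and free,
and so $G$ has a finite basis $\{g_j\}$ over it. Thus for $a\in N$
there are unique elements $\psi_j(a)\in R$ with
\[
  ca^q=\sum_j\psi_j(a)^q\,g_j .
\]
For $b\in R$ and $a,a'\in N$ we have
$c(ba+a')^q=\sum_j(b\psi_j(a)+\psi_j(a'))^qg_j$.
By uniqueness, each $\psi_j\colon N\to R$ is $R$-linear.
Hence $\psi_j(a)\in\frn$, and the claim follows.

If $N$ contained a unit of $A$, the claim would give
$c\in\bigcap_q\frn^{[q]}A=0$. So $N\subseteq\frm$, and
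$\frm/(\frn A+N)$ is a hyperplane in the $\rho$-dimensional $k$-vector
space $A/(\frn A+N)\cong P/\frn P$. Lift a basis of this hyperplane to
$y_1,\ldots,y_{\rho-1}\in\frm$, and put
\[
 L=(x_1,\ldots,x_d,y_1,\ldots,y_{\rho-1})A,\qquad
 r=\rho+d-1\le e+d-1 .
\]
Then $\frm=L+N$. So $c\,\frm^{[q]}\subseteq L^{[q]}$ by the claim,
and we have an exact sequence
\[
 A/\frm^{[q]}\xrightarrow{\ c\ }A/L^{[q]}\longrightarrow
 A/(cA+L^{[q]})\longrightarrow0 .
\]
The last term has length $O(q^{d-1})$, because $\dim A/cA\le d-1$ and
$\frn^{dq}A\subseteq L^{[q]}$. Therefore $\ehk(L)\le\ehk(A)$.
The opposite inequality holds since $L\subseteq\frm$.

Finally, let $A$ be unmixed. Then each associated prime of $A$ contracts
to zero in $R$, so $A$ is torsion-free over $R$.
If $r=e+d-1$, then $N$ has rank $e-\rho=0$. Hence $N=0$ and $L=\frm$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{Key}$]
Take $L$ and $r$ from Lemma \ref{Few}; then (2) holds.
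For (1), apply Lemma \ref{Count} with $F_n=\frm^n$, $t_i=1$ and
$\gamma=e/d!$.
\end{proof}

\begin{remark}
For unmixed rings, the statement of Lemma \ref{Few} also follows from
\cite{GN} and \cite[Theorem 8.17]{HH}; compare \cite[Lemma 3.3]{WY2},
and see \cite{MQS} for a treatment of the underlying colength
inequality by limit closure. Our construction of the maps $\psi_j$ is
modeled on Hochster's proof \cite{Ho} of the direct summand theorem in
characteristic $p$. The comparison of $\ehk(L)$ with $\ehk(A)$ is the
easy direction of \cite[Theorem 8.17]{HH}.
For $d=3$, $r=e+2$ and $s\le2$, the right-hand side of (\ref{KeyEq}) is
the function obtained from volumes in \cite[(3.1)]{WY2}.
\end{remark}

\section{The lower bound in dimension three}

We now prove the main theorem.

\begin{thm}\label{Main}
Assume that $A$ is unmixed of dimension three.
\begin{enumerate}
 \item Unless $A$ is regular, $\ehk(A)\ge 1+e(A)/6\ge 4/3$.
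 \item When $k=\overline{k}$, the conditions below are equivalent:
 \begin{enumerate}
  \item $\ehk(A)=4/3$;
  \item $\widehat{A}\cong k[[X,Y,Z,W]]/(XY-ZW)$;
  \item $\gr_{\frm}(A)\cong k[X,Y,Z,W]/(XY-ZW)$ as graded rings.
 \end{enumerate}
 If $p\ne2$, one may write $X^2+Y^2+Z^2+W^2$ in place of $XY-ZW$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem $\ref{Main}(1)$]
By Fact \ref{Nagata}, $e=e(A)\ge2$. Apply Theorem \ref{Key}(1) to the
ring given by Fact \ref{Base}, with $s=1+2/e$. Since $r\le e+2$,
\[
 \ehk(A)\ge\frac{e}{6}
 \left\{\Big(1+\frac2e\Big)^3-(e+2)\Big(\frac2e\Big)^3\right\}
 =1+\frac e6+\frac{2(e-2)}{3e^2}
 \ge1+\frac e6\ge\frac43 .\qedhere
\]
\end{proof}

For the second assertion, we first dispose of the degenerate double
points. Put $S=k[[X,Y,Z,W]]$.

\begin{lemma}\label{Degenerate}
Let $A=S/(f)$, where $f$ has order two and its quadratic part does not
involve $W$. Then $\ehk(A)\ge 37/27>4/3$.
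\end{lemma}

\begin{proof}
Give $X,Y,Z,W$ the weights $3,3,3,2$. Let $I_n\subseteq S$ be the ideal
generated by the monomials of weight at least $n$, and put $F_n=I_nA$.
The quadratic terms of $f$ have weight $6$, and all other terms have
weight at least $6$. Lowest weights add when power series are
multiplied, so $I_n:f=I_{n-6}=I_n:W^3$ for $n\ge6$. Hence
\[
 l(A/F_n)=l(S/I_n)-l(S/I_{n-6})=l\big(S/(I_n+W^3S)\big).
\]
This is the number of monomials $X^aY^bZ^cW^j$ with $j\le2$ and
$3(a+b+c)+2j<n$, which is
$3\cdot\frac16(n/3)^3+O(n^2)=n^3/54+O(n^2)$.
Now Lemma \ref{Count}, applied to $L=\frm$ with $(t_i)=(3,3,3,2)$ and
$s=5$, gives
\[
 \ehk(A)\ge\frac{5^3-3\cdot2^3-3^3}{54}=\frac{37}{27}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem $\ref{Main}(2)$]
Completion affects neither the hypotheses nor the three conditions, so
let $A$ be complete.

\vspace{2mm}\par\noindent
(a)$\Rightarrow$(c).
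A regular ring has $\ehk=1$, so $A$ is not regular, and $e(A)=2$ by (1).
For $s=2$, inequality (\ref{KeyEq}) reads $4/3\ge(8-r)/3$. As $r\le4$,
we get $r=4$, and $\frm$ is generated by four elements by
Theorem \ref{Key}(2).

Write $A=S/\fra$. Since $A$ is unmixed, all associated primes of
$S/\fra$ have height one. Since $S$ is factorial, $\fra=(f)$ is
principal. The order of $f$ is $e(A)=2$, and
$\gr_{\frm}(A)=k[X,Y,Z,W]/(Q)$, where $Q$ is the quadratic part of $f$.
Lemma \ref{Degenerate} rules out the second alternative in
Fact \ref{Quadric}, and the first one is (c).

\vspace{2mm}\par\noindent
(c)$\Rightarrow$(b).
We use the usual successive approximation. By (c), $\frm$ has generators
$x,y,z,w$ with $xy-zw\in\frm^3$. Whenever $xy-zw\in\frm^n$ with $n\ge3$,
we can write $xy-zw=xy'+yx'-zw'-wz'$ with $x',y',z',w'\in\frm^{n-1}$,
and then
\[
 (x-x')(y-y')-(z-z')(w-w')=x'y'-z'w'\in\frm^{n+1}.
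\]
Repeating this correction and passing to the limit, we obtain generators
of $\frm$ with $xy=zw$. They define a surjection $S/(XY-ZW)\to A$.
It is injective, since by (c) the two rings have the same Hilbert
function.

\vspace{2mm}\par\noindent
(b)$\Rightarrow$(a).
We may compute $l(A/\frm^{[q]})$ in the graded ring
\[
 k[X,Y,Z,W]/(XY-ZW)\cong k[u_1v_1,\,u_2v_2,\,u_1v_2,\,u_2v_1].
\]
Its component of degree $n-1$ has as a basis the $n^2$ products
$\alpha\beta$, where $\alpha$ and $\beta$ are monomials of degree $n-1$
in $u_1,u_2$ and in $v_1,v_2$, respectively. Such a product lies in the
monomial ideal $(X^q,Y^q,Z^q,W^q)$ if and only if
$\alpha\in(u_1^q,u_2^q)$ and $\beta\in(v_1^q,v_2^q)$.
The number of these $\alpha$ is $0$ for $n\le q$, is $2(n-q)$ for
$q\le n\le2q$, and is $n$ for $n\ge2q$. The same holds for $\beta$.
Hence
\[
 l(A/\frm^{[q]})=\sum_{n=1}^{2q}n^2-\sum_{j=1}^{q}(2j)^2
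 =\frac{4q^3-q}{3},
\]
and $\ehk(A)=4/3$.

\vspace{2mm}\par
Lastly, if $p\ne2$ and $i\in k$ satisfies $i^2=-1$, then
\[
 X^2+Y^2+Z^2+W^2=(X+iY)(X-iY)-(iZ+W)(iZ-W),
\]
and the four linear forms on the right are independent.
\end{proof}

\begin{remark}
The choice $s=1+2/e$ is a variant of the choice $s=1+1/e$ made in
\cite[Section 3]{JNSWY}. Weighted filtrations are already used for
double points in \cite[Proposition 3.10]{WY2}, and up to scaling our
weights are among those considered there. The point of
Lemma \ref{Degenerate} is that Lemma \ref{Count} suffices, so that
neither duality nor a normal form $X^2-\varphi(Y,Z,W)$ is needed.
\end{remark}

\begin{discuss}
The methods of \cite{WY2} give further results, which we have not
reproved. These include better constants for degenerate double points,
the F-rationality of three-dimensional unmixed rings with $\ehk(A)<2$,
and the analogue of Theorem A in dimension four.
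Lemma \ref{Count} ignores all relations among the elements $a_i^q$.
The last computation above shows why this loses nothing for the
three-dimensional quadric: the multiples of $X^q,Y^q,Z^q,W^q$ do not
overlap in degrees less than $2q$, and they span everything from that
degree on.
\end{discuss}

\end{document}
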